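\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}
\newtheorem*{kor*}{Corollary \thesubsection}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}

\begin{document}
\title[Dimensions of automorphism groups]{The possible dimensions of
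automorphism groups of some generic distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Neusser used canonical Cartan connections to bound the
automorphism groups of generic distributions of rank $n$ in dimension
$n(n+1)/2$, of rank two in dimension five, and of rank four in
dimension seven. For each of these types we determine exactly which
integers occur as the dimension of the automorphism group on a
connected manifold. In the first case the answer is a formula in terms
of partitions of $n$, valid for all $n\geq 3$, and the number of gaps
tends to infinity with $n$. We also find a gap for non--flat
distributions below the sharp bound of Kruglikov and The.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The subject of this article is the size of the group $\Aut(M,H)$ of
those diffeomorphisms of a connected manifold $M$ which preserve a
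bracket generating distribution $H\subset TM$. For some generic types
of distributions there is a canonical Cartan connection with values in
a simple Lie algebra $\fg$. Then $\Aut(M,H)$ is a Lie group of
dimension at most $\dim(\fg)$, and one may ask which of the smaller
dimensions occur.

A.~\v Cap and K.~Neusser studied this question in \cite{CN}, starting
from the fact that $\Aut(M,H)$ has the dimension of a graded
subalgebra of $\fg$. For generic distributions of rank $n\geq3$ in
dimension $n(n+1)/2$ they proved that the two largest values are
$2n^2+n$ and $2n^2-n+1$. They also found the two largest values for
rank two in dimension five and for both generic types of rank four in
dimension seven, and they gave upper bounds for non--flat
distributions. For split $\fg$, the latter were replaced by sharp
bounds in the work \cite{KT} of B.~Kruglikov and D.~The, the bound for
rank $n\geq4$ being $n(3n-7)/2+10$. That work concerns infinitesimal
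symmetries, and its authors point out that the problem for global
automorphism groups is a different one.

Here we determine all values of $\dim(\Aut(M,H))$ for every type
treated in \cite{CN}. For rank $n$ in dimension $n(n+1)/2$ they are
the numbers
$$
n^2+n+m^2+\sum_{i=1}^r\binom{k_i}2-t,
$$
where $n=m+s+k_1+\dots+k_r$ with $m,s,r\geq0$ and $k_i\geq2$, and
where $0\leq t\leq\binom{s+1}2$ if $m>0$, while $0\leq t\leq s(s+1)$
if $m=0$. This is Theorem \ref{3.1}. For the other types the lists are
$$
\begin{array}{ll}
0,\dots,9,\ 14&\text{for rank two in dimension five,}\\
0,\dots,11,\ 13,\ 14,\ 21&\text{for rank four in dimension seven,
elliptic type,}\\
0,\dots,16,\ 21&\text{for rank four in dimension seven, hyperbolic
type.}
\end{array}
$$
In particular, the necessary condition from \cite{CN} is not
sufficient. For example, $\fso(8,7)$ has graded subalgebras of
dimensions $74$ and $76$, but these numbers do not occur for $n=7$,
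whereas $73$, $75$ and $77$ do. For non--flat distributions of rank
$n\geq17$ we obtain a gap below the bound of \cite{KT}, which also
applies to infinitesimal symmetries (Theorem \ref{3.5}). We do not
determine the complete lists under the additional requirement that $H$
is non--flat or that $M$ is compact.

The restrictions are obtained by degenerating the automorphism algebra
to an ideal in a parabolic subalgebra. The main step is to show that
completeness of vector fields forces this ideal to contain certain
central elements of the Levi factor. No classification of subalgebras
is needed. The realizations are open subsets of the homogeneous model
and quotients of such subsets.

Several ingredients come from earlier work. Removing an invariant
closed set from the model is the method by which the second largest
values are realized in \cite{CN}. Degeneration to an extremal weight
vector is used in \cite{KT}, and we rely on the bound proved there to
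dispose of non--flat distributions of rank $n$. We also use the real
version of Borel's fixed point theorem \cite{Vinberg}, the stability
of semisimple subalgebras \cite{PR,Coppersmith} and, for elliptic
type, a theorem of C.~Frances \cite{Frances}. Sequences of gaps are
classical for compact transformation groups, see \cite{Mann}. We
understand that the second largest dimension of global automorphism
groups, also on compact manifolds, has been studied by B.~Kruglikov
and H.~Winther. We claim no priority for the two side remarks on that
value, Corollary \ref{2.3}(2) and Remark \ref{3.4}.

\section{Automorphism algebras and their limits}\label{2}
This section contains the arguments which do not depend on the type of
the distribution. All manifolds carrying a distribution are smooth and
connected.

\subsection{The setting}\label{2.1}
Let $\fg=\bigoplus_i\fg_i$ be a real simple Lie algebra with the
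grading defined by a parabolic subalgebra
$\fp=\bigoplus_{i\geq0}\fg_i$. We put $\fg_-=\bigoplus_{i<0}\fg_i$ and
assume that $H^1(\fg_-,\fg)$ is concentrated in negative
homogeneities. Let $G=\Aut(\fg)$, let $P\subset G$ be the normalizer
of $\fp$, and put $X=G/P$. We write $\fp_x$ for the isotropy algebra
of $x\in X$.

We consider distributions $(M,H)$ whose bundle of symbol algebras is
locally trivial with fiber $\fg_-$. The manifold $X$ carries a
$G$--invariant distribution of this kind, and $(M,H)$ is called
\textit{flat} if it is locally isomorphic to $X$. The canonical Cartan
connection has the following consequences, see \cite[2.4, 2.5]{CN} and
\cite[1.5]{CS}. The group $\Aut(M,H)$ is a Lie group, its Lie algebra
consists of the complete infinitesimal automorphisms, and its
dimension is that of a graded subalgebra of $\fg$. Every isomorphism
between connected open subsets of $X$ is the restriction of a unique
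element of $G$.

\subsection{Flat distributions}\label{2.2}
By the last statement, a flat distribution $(M,H)$ has a developing
map $\delta:\tilde M\to X$, defined on the universal covering, and a
holonomy group $\Ga\subset G$. For $Y\in\fg$ let $\xi_Y$ be the
pullback along $\delta$ of the vector field on $X$ generated by $Y$.
These fields are the infinitesimal automorphisms of $\tilde M$, and
$\xi_Y$ descends to $M$ if and only if $Y$ lies in the fixed point set
$\fg^\Ga$. Hence the Lie algebra of $\Aut(M,H)$ is isomorphic to
$$
\fh=\{Y\in\fg^\Ga:\xi_Y\text{ is complete}\}.
$$
A subalgebra of $\fg$ which arises in this way will be called an
\textit{automorphism algebra}. Since $\delta$ may be composed with
elements of $G$, all conjugates of an automorphism algebra are
automorphism algebras.

For a connected open subset $\Om\subset X$ we obtain the Lie algebra
$\fg_\Om$ of the stabilizer of $\Om$ in $G$. If a subgroup $\Ga$ of
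this stabilizer acts freely and properly discontinuously on $\Om$,
then for $\Ga\backslash\Om$ we obtain $\fg_\Om\cap\fg^\Ga$. All our
realizations have this form. The following lemma restricts the
possible automorphism algebras.

\begin{lem*}
Let $\fh$ be an automorphism algebra. Suppose that $z\in\fg$ is fixed
by every element of $G$ which fixes $\fh$ pointwise, and that
$z\in\fh+\fp_x$ for all $x\in X$. Then $z\in\fh$.
\end{lem*}
\begin{proof}
The first assumption gives $z\in\fg^\Ga$, so we have to show that
$\xi_z$ is complete. The simply connected group with Lie algebra $\fh$
acts on $\tilde M$ and on $X$, and $\delta$ is an equivariant local
diffeomorphism. Thus $\delta$ maps each orbit in $\tilde M$ onto an
orbit in $X$ by a covering map, where orbits carry their manifold
structures as homogeneous spaces.

By the second assumption, the field generated by $z$ restricts to a
vector field on each orbit $O\subset X$. Hence for each $x\in X$, the
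set of all $t\in\R$ with $\exp(tz)x\in O$ is open. Since $\R$ is
connected, $t\mapsto\exp(tz)x$ is a smooth curve in a single orbit.
For $x=\delta(\tilde x)$ it lifts to the orbit of $\tilde x$, and the
lift through $\tilde x$ is an integral curve of $\xi_z$ defined on
$\R$.
\end{proof}

\subsection{Limits of subalgebras}\label{2.3}
Now suppose that $\fg$ is split, and let $\fb$ be a Borel subalgebra.
We count $\fg$ itself as a parabolic subalgebra. The fixed point
theorem of \cite{Vinberg} will be used in the following form.

\medskip\noindent
$(*)$ \textit{If $\fb$ acts on a finite dimensional real vector space
by maps with real eigenvalues, then each non--empty compact invariant
subset of the projectivization contains a fixed point.}

\medskip\noindent
To see this, take a chain of ideals $\fb_i\subset\fb$ with
$\dim(\fb_i)=i$. If $x$ is fixed by $\fb_{i-1}$ and
$Y\in\fb_i\setminus\fb_{i-1}$, then the Jordan form of $Y$ shows that
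$\exp(tY)x$ converges for $t\to\infty$, and the limit is fixed by
$\fb_i$.

Part (2) of the next result is a form of the stability theorems in
\cite{PR,Coppersmith}. We include its short proof.

\begin{prop*}
Let $\fh$ be a subalgebra of the split simple Lie algebra $\fg$.

\noindent
(1) There are a parabolic subalgebra $\fq$, an ideal $\fk\subset\fq$
with $\fq/\fk$ solvable, and a sequence of conjugates $\fh_\nu$ of
$\fh$ which converges to $\fk$ in the Grassmannian.

\noindent
(2) Any semisimple subalgebra $\fs\subset\fq$ is contained in $\fk$,
and the $\fh_\nu$ can be chosen to contain $\fs$.
\end{prop*}
\begin{proof}
(1) Applying $(*)$ to the closure of the conjugacy class of $\fh$, we
obtain a limit $\fk$ which is a subalgebra normalized by $\fb$. Put
$\fq=\fk+\fb$.

\noindent
(2) The image of $\fs$ in $\fq/\fk$ is zero. Choose a linear
complement $\mathfrak m\cong\fg/\fk$ to $\fk$, and a complement $C$ to
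the space of cocycles in $L(\fs,\fg/\fk)$. For large $\nu$ and $g$
close to the identity, $\Ad(g)\fh_\nu$ is the graph of a linear map
$\psi:\fk\to\mathfrak m$. With $\fk$ in place of $\fh_\nu$, the image
of the derivative of $g\mapsto\psi|_\fs$ at the identity is the space
of coboundaries. By Whitehead's lemma this is the space of cocycles.
The implicit function theorem therefore gives elements $g_\nu$ tending
to the identity such that $\Ad(g_\nu)\fh_\nu$ is the graph of a map
$\psi_\nu$ with $\psi_\nu|_\fs\in C$.

The graph contains $[Y+\psi_\nu Y,Y'+\psi_\nu Y']$ for all
$Y,Y'\in\fs$. Expanding this condition gives an estimate
$$
\|\partial(\psi_\nu|_\fs)\|\leq
\mathrm{const}\,\|\psi_\nu\|\,\|\psi_\nu|_\fs\|
$$
for the Lie algebra differential $\partial$. Since $\partial$ is
injective on $C$ and $\psi_\nu\to0$, we get $\psi_\nu|_\fs=0$ for
large $\nu$.
\end{proof}

\begin{kor*}
Let $\fg$ be split, and denote by $\fq^\infty$ the last term of the
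derived series of a parabolic subalgebra $\fq$.

\noindent
(1) An integer $d$ is the dimension of a subalgebra of $\fg$ if and
only if $\dim(\fq^\infty)\leq d\leq\dim(\fq)$ for some $\fq$.

\noindent
(2) The second largest value of $\dim(\Aut(M,H))$ is the maximal
dimension of a proper parabolic subalgebra.
\end{kor*}
\begin{proof}
(1) In the proposition we have $\fq^\infty\subset\fk\subset\fq$.
Conversely, $\fq/\fq^\infty$ is a quotient of $\fb$, so it has ideals
of all dimensions.

\noindent
(2) The upper bound follows from (1). Let $\fq$ be a proper parabolic
subalgebra of maximal dimension. By the Bruhat decomposition, the
corresponding connected group has an open orbit $\Om\neq X$, and
$\fg_\Om=\fq$ by maximality.
\end{proof}

\section{The generic types}\label{3}

\subsection{Rank $n$ in dimension $\frac{n(n+1)}2$}\label{3.1}
Let $n\geq3$. A distribution of rank $n$ in dimension $n(n+1)/2$ is
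generic if the Lie bracket induces an isomorphism $\La^2H\to TM/H$.
Here $G=SO(V)$ for a space $V$ with an inner product of signature
$(n+1,n)$, and $X$ is the connected manifold of all $n$--dimensional
isotropic subspaces $L\subset V$, see \cite[3.1]{CN}. We identify
$\fg$ with $\La^2V$ by
$(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$. For
$Y\in\fg$ we then have
\begin{equation}\label{rules}
[Y,u\wedge v]=Yu\wedge v+u\wedge Yv,\qquad
\tr(Y\circ(u\wedge v))=2\langle Yu,v\rangle.
\end{equation}

A parabolic subalgebra $\fq$ is the stabilizer of a flag
$0=F_0\subset F_1\subset\dots\subset F_p$ of isotropic subspaces. We
call the numbers $\dim(F_i/F_{i-1})$ its \textit{steps} and put
$m=n-\dim(F_p)$. There is an orthogonal decomposition
$$
V=V_0\oplus\bigoplus_{i=1}^p(U_i\oplus U_i^*)
$$
with $F_i=U_1\oplus\dots\oplus U_i$, with $U_i^*$ isotropic and dual
to $U_i$, and with $\dim(V_0)=2m+1$. The Levi factor of $\fq$ is
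$\fso(V_0)\oplus\bigoplus\fgl(U_i)$, and we denote by $z_i$ the
identity element of $\fgl(U_i)$. Suppose that $s$ of the steps equal
one and that the others are $k_1,\dots,k_r$. Adding the number of
positive roots of the Levi factor to $\dim(\fb)=n^2+n$, we get
\begin{equation}\label{dimq}
\dim(\fq)=n^2+n+m^2+\sum_{i=1}^r\binom{k_i}2,
\end{equation}
independently of the order of the steps.

\begin{thm*}
For $n\geq3$ and an integer $d$ the following are equivalent.

\noindent
(1) There is a generic distribution $H$ of rank $n$ on a connected
manifold $M$ of dimension $n(n+1)/2$ with $\dim(\Aut(M,H))=d$.

\noindent
(2) There is a flat distribution as in (1).

\noindent
(3) There are integers $m,s,r\geq0$ and $k_1,\dots,k_r\geq2$ with
$n=m+s+k_1+\dots+k_r$ such that
$$
d=n^2+n+m^2+\sum_{i=1}^r\binom{k_i}2-t,\qquad
0\leq t\leq\begin{cases}\binom{s+1}2&m>0,\\ s(s+1)&m=0.\end{cases}
$$
\end{thm*}

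We call the numbers in (3) \textit{admissible}. For small $n$ they are
as follows.
$$
\begin{array}{c|l}
n&d\\\hline
3&0,\dots,16,\ 21\\
4&0,\dots,26,\ 28,\ 29,\ 36\\
5&0,\dots,40,\ 45,\ 46,\ 55\\
6&0,\dots,59,\ 66,\ 67,\ 78\\
7&0,\dots,73,\ 75,\ 77,\dots,82,\ 91,\ 92,\ 105
\end{array}
$$
For $n\geq11$ the list of the differences $\dim(\fg)-d$ begins with
\begin{gather*}
0;\quad 2n-1,\ 2n;\quad 4n-5,\dots,4n-1;\\
6n-12;\quad 6n-10,\dots,6n-3;\quad 8n-22.
\end{gather*}
In general, the differences with $m=n-j$ are $2nj+O(j^2)$ and at least
$nj/2$, so the number of gaps tends to infinity with $n$.

We prove in \ref{3.2} that (1) implies (3), and in \ref{3.3} and
\ref{3.4} that (3) implies (2).

\subsection{The restrictions}\label{3.2}
An ideal $\fk\subset\fq$ as in Proposition \ref{2.3} contains all the
$\fsl(U_i)$, but in general it need not contain any of the $z_i$. For
limits of automorphism algebras the situation is different.

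\begin{prop*}
Let $\fh\subset\fso(V)$ be an automorphism algebra and let
$\fk\subset\fq$ be as in Proposition \ref{2.3}. If $\dim(U_i)\geq4$,
or if $\dim(U_i)=3$ and $\dim(F_i)<n$, then $z_i\in\fk$.
\end{prop*}
\begin{proof}
Put $U=U_i$, $z=z_i$, $F=F_{i-1}$, $k=\dim(U)$, $f=\dim(F)$ and
$V'=(U\oplus U^*)^\perp$. As a module over $\fsl(U)$, the algebra
$\fg$ is the sum of the trivial module $\R z\oplus\La^2V'$ and of
$$
\fsl(U)\oplus(U\wedge V')\oplus(U^*\wedge V')\oplus\La^2U\oplus\La^2U^*.
$$
The ideal $\fk$ contains $[\fsl(U),\fq]$, so the sum of its
non--trivial isotypic components is
\begin{equation}\label{kpart}
\fsl(U)\oplus\big(U\wedge(F^\perp\cap V')\big)\oplus(U^*\wedge F)
\oplus\La^2U.
\end{equation}
By Proposition \ref{2.3}(2) we may assume that all $\fh_\nu$ contain
$\fsl(U)$. Their isotypic components then converge to those of $\fk$,
and for large $\nu$ the multiplicities agree. It suffices to show that
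$z\in\fh_\nu$ for all large $\nu$. We fix such a $\nu$ and write $\fh$
for $\fh_\nu$.

We first claim that the component of type $U$ in $\fh$ is $U\wedge A$
for a subspace $A\subset V'$ of dimension $2n+1-2k-f$. For $k\geq4$
this is clear, since the component of type $U$ in $\fg$ is
$U\wedge V'$. For $k=3$ there is an isomorphism
$\iota:U\to\La^2U^*$, given in dual bases by
$\iota u_1=u_2^*\wedge u_3^*$ and cyclic permutations. Being close to
the one in \eqref{kpart}, the component is then spanned by the
elements $u\wedge a+\alpha(a)\iota u$ with $u\in U$ and $a\in A$, for
a subspace $A$ of the stated dimension and some $\alpha\in A^*$. By
\eqref{rules},
$$
[u_1\wedge a+\alpha(a)\iota u_1,\ u_2\wedge a+\alpha(a)\iota u_2]
=\langle a,a\rangle u_2\wedge u_1-2\alpha(a)u_3^*\wedge a.
$$
If $\alpha\neq0$, the vectors $\alpha(a)a$ span $A$, so $U^*$ has
multiplicity at least $\dim(A)=2n-5-f$ in $\fh$. Its multiplicity in
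\eqref{kpart} is $f+1$. This gives $f+3\geq n$, contrary to our
assumption. Hence $\alpha=0$ and the claim follows.

Since $f+k\leq n$, the dimension of $A$ exceeds the Witt index $n-k$
of $V'$. Thus $A$ contains a non--null vector $a$, and
$[u\wedge a,u'\wedge a]=\langle a,a\rangle u'\wedge u$ shows that
$\La^2U\subset\fh$. Comparing the multiplicities of $U^*$, we now see
for all $k\geq3$ that $\fh$ contains $U^*\wedge B$ for a subspace
$B\subset V'$ of dimension $f$.

Put $E=U\oplus B$ and $C=U\oplus A\oplus U^*$. We claim next that
\begin{equation}\label{ec}
e\wedge c-\tfrac1k\langle e,c\rangle z\in\fh\qquad
\text{for all $e\in E$ and $c\in C$.}
\end{equation}
For $e\in U$, this follows since $\fh$ contains $\La^2U$, $U\wedge A$
and $\fsl(U)$. Let $e=b\in B$. The case $c\in U^*$ is clear, and the
case $c\in U$ follows from $[\La^2U,U^*\wedge B]=U\wedge B$. For
$c=a\in A$ choose $u\in U$ and $u^*\in U^*$ with
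$\langle u,u^*\rangle=1$. Then $\fh$ contains
$$
[u\wedge a,u^*\wedge b]=b\wedge a-\langle a,b\rangle u\wedge u^*,
$$
and $u\wedge u^*-\frac1kz\in\fsl(U)$. This proves \eqref{ec}.

Now let $x\in X$, and let $Y\in\fg$ be orthogonal to $\fh+\fp_x$ for
the trace form. Write $\tr(Yz)=2k\mu$. From \eqref{rules} and
\eqref{ec} we get $\langle Ye,c\rangle=\mu\langle e,c\rangle$, so
$Y-\mu\,\mathrm{id}$ maps $E$ to $C^\perp$. Since
$\dim(C^\perp)=f<\dim(E)$, the number $\mu$ is an eigenvalue of $Y$.
But $Y$ lies in $\fp_x^\perp$, the nilradical of $\fp_x$, so $\mu=0$.
This shows that $z\in\fh+\fp_x$.

Finally, an element of $G$ which centralizes $\fsl(U)$ preserves the
isotypic components $U$, $U^*$ and $V'$ of $V$, and hence commutes
with $z$. Lemma \ref{2.2} gives $z\in\fh$.
\end{proof}

\begin{proof}[Proof that (1) implies (3) in Theorem \ref{3.1}]
Suppose first that $(M,H)$ is flat, and take $\fk\subset\fq$ as in the
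proposition, so that $d=\dim(\fk)$. If $\dim(U_i)\geq2$, then $\fk$
contains $[\fsl(U_i),\fq]$. In particular it contains $U_i\wedge V_0$
and hence also $\La^2U_i$. Let $T$ be the sum of the $s$ spaces $U_i$
of dimension one, $T^*$ the sum of their duals, and
$V_1=T\oplus V_0\oplus T^*$. We conclude that $\fq$ is spanned by
$\fk$, by the $z_i$ with $\dim(U_i)\geq2$, and by
$\fq_1=\fq\cap\La^2V_1$.

Let $t$ be the dimension of the image of $\fq_1$ in $\fq/\fk$. If
$m=0$, then $\fq_1$ is a Borel subalgebra of $\fso(s+1,s)$, so
$t\leq s(s+1)$. If $m>0$, then $\fk$ contains
$T\wedge V_0=[\fso(V_0),T\wedge V_0]$. It also contains this space if
$\dim(U_p)\geq2$, since then
$T\wedge V_0=[T\wedge U_p^*,U_p\wedge V_0]$. In these two cases $\fk$
contains $\La^2T$ as well. The quotient of $\fq_1$ by
$T\wedge V_0\oplus\La^2T$ is the algebra of triangular matrices in
$\fgl(T)$, so in these cases $t\leq\binom{s+1}2$.

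Thus $d=\dim(\fq)-t-b$, where $b\geq0$ is at most the number of
indices $i$ with $\dim(U_i)\geq2$ and $z_i\notin\fk$. We choose $b$
such indices and change the decomposition of $n$ for each of them. By
the proposition there are only two possibilities. If $\dim(U_i)=2$, we
omit this part and increase $s$ by two. Otherwise $\dim(U_i)=3$, $i=p$
and $m=0$. In this case we replace the part $3$ by $2$ and put $m=1$,
noting that $t\leq\binom{s+1}2$ holds because $\dim(U_p)\geq2$. Each
change lowers the right hand side of \eqref{dimq} by one and preserves
the required bound on $t$. Hence $d$ is admissible.

If $(M,H)$ is not flat, then by \cite{KT} its algebra of infinitesimal
automorphisms has dimension at most $11$ for $n=3$, and at most
\begin{equation}\label{KTbound}
\mathfrak S=\frac{n(3n-7)}2+10=n^2+n+\binom{n-4}2
\end{equation}
for $n\geq4$. We show that all numbers up to these bounds are
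admissible. For $0\leq d\leq n^2+n$ take $m=0$ and $s=n$. Otherwise
$n\geq6$, and we choose the integer $x\geq0$ with
$x^2<d-n^2-n\leq(x+1)^2$. From $2x^2<(n-4)(n-5)$ we get
$n-4.5>1.4x$. For $m=x+1$ and $s=n-m$ this gives $s>0.4x+3.5$, and so
$$
s(s+1)>0.16x^2+3.2x+15.75>4x.
$$
Hence $t=n^2+n+m^2-d$ satisfies $0\leq t\leq2x\leq\binom{s+1}2$, and
$d$ is admissible with $r=0$.
\end{proof}

\subsection{Complements of Schubert varieties}\label{3.3}
We call a subspace $F\subset V$ \textit{almost isotropic} if there is
a $\lambda\in F^*$, possibly zero, such that
$\langle v,v\rangle=\lambda(v)^2$ for all $v\in F$. The next result
extends the construction in \cite[Remark 3.1]{CN} from a single
isotropic subspace to configurations of such subspaces.

\begin{prop*}
For $c=1,\dots,p$ let $\cF_c$ be a non--empty finite set of subspaces
of $V$ of dimension $d_c$, where $d_1\geq1$, $d_{c+1}\geq d_c+2$ and
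$d_p\leq n$. Assume that each member of $\cF_c$ lies in each member of
$\cF_{c+1}$. Assume further that all members are isotropic, except
that for $d_p<n$ the members of $\cF_p$ may be almost isotropic.

Then there is a connected open subset $\Om\subset X$ such that
$\fg_\Om$ is the common stabilizer of all these subspaces. If $d_1<n$,
then each $L\in\Om$ meets the isotropic members of $\cF_1$ only in
$0$.
\end{prop*}
\begin{proof}
If $d_1=n$, then $p=1$ and we take $\Om=X\setminus\cF_1$. So let
$d_1<n$. Consider the orthogonal sum $\hat V=V\oplus\R v_0$ with
$\langle v_0,v_0\rangle=-1$. It is classical that
$\hat L\mapsto\hat L\cap V$ identifies one of the two families of
maximal isotropic subspaces of $\hat V$ with $X$; see \cite{DS} for
the use of this fact for our distributions. For an almost isotropic
$F$ we fix a choice of $\lambda$ and obtain the isotropic subspace
$\hat F=\{v+\lambda(v)v_0:v\in F\}$ of $\hat V$. If $Y\in\fg$
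preserves $F$, then $\lambda\circ Y|_F=0$. Hence $Y$ preserves $F$ if
and only if it preserves $\hat F$. For $F\in\cF_c$ put
$$
Z_F=\{\hat L\in X:\dim(\hat L\cap\hat F)\geq c\}.
$$

Put $\hat G=SO(\hat V)$ if $d_c<n$, and $\hat G=G$ if $d_c=n$. In both
cases $X$ is a flag manifold of $\hat G$, the stabilizer $Q$ of
$\hat F$ is a maximal parabolic subgroup, and $Z_F$ is a
$Q$--invariant Schubert variety. That is, $Z_F$ is a real algebraic
subset which is the closure of a Bruhat cell. Its codimension is
$c(n+1-d_c)+\binom c2$, and this is at least two since
$(c,d_c)\neq(1,n)$. By maximality, the stabilizer of $Z_F$ in $\hat G$
has the same Lie algebra as $Q$, so it preserves $\hat F$ and equals
$Q$.

There are no inclusions between the sets $Z_F$. Indeed, for
$F,F'\in\cF_c$ we have $\hat F=g\hat F'$ for some $g\in\hat G$. If
$Z_F\subset Z_{F'}$, the descending chain of algebraic sets
$g^jZ_{F'}$ becomes stationary. Hence $gZ_{F'}=Z_{F'}$, which implies
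$F=F'$. Next let $F\in\cF_c$ and $F'\in\cF_{c'}$ with $c<c'$. Then
$F=\hat F$ is a subspace of $\hat F'$ of codimension larger than
$c'-c$. Every subspace of $\hat F'$ has the form $\hat L\cap\hat F'$
with $\hat L\in X$. Taking a $c$--dimensional subspace of $F$ gives a
point of $Z_F\setminus Z_{F'}$. A generic $c'$--dimensional subspace
of $\hat F'$ meets $F$ in dimension less than $c$, and gives a point
of $Z_{F'}\setminus Z_F$.

Let $\Om$ be the complement of the union of all $Z_F$. It is open and
connected, and $\fg_\Om$ contains the common stabilizer. For the
converse, note that Bruhat cells are connected analytic manifolds. So
a Schubert variety which lies in a finite union of algebraic sets lies
in one of them. In particular, $Z_F$ has a point $x$ which lies in no
other $Z_{F'}$, and for $Y\in\fg_\Om$ each translate $\exp(tY)Z_F$
lies in some $Z_{F'}$. Looking at $\exp(tY)x$, we see that $F'=F$ for
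small $|t|$. Hence the flow of $Y$ preserves $Z_F$, and $Y$ preserves
$F$.
\end{proof}

\subsection{The realizations}\label{3.4}
It remains to choose suitable configurations. In one case we also have
to pass to a quotient.

\begin{proof}[Proof that (3) implies (2) in Theorem \ref{3.1}]
Let $d$ be given by $m$, $s$, $k_1,\dots,k_r$ and $t$. By
\eqref{dimq}, the stabilizer of a flag with steps $k_1,\dots,k_r$ and
$s$ further steps equal to one, in any order, has dimension $d+t$.

\smallskip\noindent
\textit{Case 1: $s\geq1$ and $t\geq\binom{s+1}2$.} Take an isotropic
flag $0=W_0\subset W_1\subset\dots\subset W_r$ with steps
$k_1,\dots,k_r$. Its stabilizer maps onto $\fso(V')$, where
$V'=W_r^\perp/W_r$ has dimension $2(m+s)+1$. The parabolic subalgebra
of $\fso(V')$ with $s$ steps equal to one has dimension
$\binom{2m+s+1}2+\binom{s+1}2$. So the preimage of any subalgebra of
dimension
$$
e=\binom{2m+s+1}2+\binom{s+1}2-t
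$$
has dimension $d$. We obtain such a subalgebra as the common
stabilizer of finitely many null or positive lines in $V'$. Note that
a skew symmetric map which preserves a positive line vanishes on it,
and that the skew symmetric maps vanishing on a subspace $E$ form
$\La^2E^\perp$.

If $m>0$, then $e=\binom{2m+s+1}2$, and we take $s$ mutually
orthogonal positive lines. If $m=0$ and $s=1$, then $e$ is $1$ or $0$,
and we take two or three null lines, respectively. If $m=0$ and
$s\geq2$, then $0\leq e\leq\binom{s+1}2$, so we can write
$e=\binom j2+\rho$ with $1\leq j\leq s$ and $0\leq\rho\leq j$. We take
$\rho$ lines which span an isotropic subspace $R$ of dimension $\rho$,
and $2s+1-j-\rho$ positive lines in $R^\perp$ which are linearly
independent modulo $R$. These exist since $R^\perp/R$ has signature
$(s-\rho+1,s-\rho)$. Together the lines span a subspace of codimension
$j$. The eigenvalues on the $\rho$ null lines can be prescribed
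arbitrarily, so the common stabilizer has dimension
$\binom j2+\rho$.

Now apply Proposition \ref{3.3} to $\{W_1\},\dots,\{W_{r-1}\}$,
followed by the set of the preimages of our lines in $W_r^\perp$.
These preimages are almost isotropic of dimension $n-m-s+1$. This
equals $n$ only for $(m,s)=(0,1)$, and then they are isotropic. Their
common stabilizer preserves $W_r$, since $W_r$ is the intersection of
any two of them, and the radical of the preimage of any positive line.
Thus $\dim(\fg_\Om)=d$.

\smallskip\noindent
\textit{Case 2: $t<\binom{s+1}2$, and either $t>0$ or $s\geq4$.} Take
an isotropic flag $T\subset W_1\subset\dots\subset W_r$ with steps
$s,k_1,\dots,k_r$. Its stabilizer maps onto $\fgl(T)$, and the
preimage of any subalgebra of dimension $e=\binom{s+1}2-t\geq1$ has
dimension $d$.

Write $e=s(s-j)+e'$ with $1\leq e'\leq s$. Then $j\leq s$, and the
inequality $e\leq\binom{s+1}2$ reads $2e'\leq s(2j+1-s)$. So either
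$2j=s$ and $e'\leq j$, or $2j>s$. In both cases $e'\leq2j-1$. If $j=1$
or $(j,e')=(2,3)$, then $(s,e)$ is $(1,1)$, $(2,3)$ or $(3,6)$. These
have $t=0$ and $s\leq3$, and hence are excluded. Taking $b=j$ if
$e'\leq j$, and $b=j-1$ otherwise, we therefore get
$$
e'=j(j-b)+a\qquad\text{with $2\leq b\leq j$ and $1\leq a\leq b$.}
$$
Choose a subspace $E\subset T$ of dimension $j$ and linearly
independent elements $\alpha_1,\dots,\alpha_b\in E^*$. Let $\cF_1$
consist of the kernels of $\alpha_1,\dots,\alpha_b$ and of
$\alpha_a+\dots+\alpha_b$. These hyperplanes span $E$. An endomorphism
of $E$ preserves all of them if and only if the $\alpha_i$ are
eigenvectors of its dual, with equal eigenvalues for $i\geq a$. Their
common stabilizer in $\fgl(T)$ thus has dimension
$s(s-j)+j(j-b)+a=e$. We apply Proposition \ref{3.3} to
$\cF_1,\{T\},\{W_1\},\dots,\{W_r\}$, omitting $\{T\}$ if $j=s$, and
get $\dim(\fg_\Om)=d$.

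\smallskip\noindent
\textit{Case 3: $t=0$ and $s\leq3$.} For $s=0$ and $s=1$ we apply
Proposition \ref{3.3} to a flag with steps $k_1,\dots,k_r$ and
$1,k_1,\dots,k_r$, respectively. (For the empty flag, $\Om=X$.) For
$s=3$, the same $d$ is obtained from an additional part $k_{r+1}=2$
and $s=t=1$, which is covered by Case 1.

For $s=2$ take an isotropic flag $T\subset W_1\subset\dots\subset W_r$
with steps $2,k_1,\dots,k_r$. Its stabilizer has dimension $d+1$ and
equals $\fg_\Om$ for a set $\Om$ as in Proposition \ref{3.3}. Let
$e_1,e_2$ be a basis of $T$, and let $\Ga$ be generated by
$\gamma=\exp(e_1\wedge e_2)=\mathrm{id}+e_1\wedge e_2$. This group
preserves $\Om$, and $\fg^\Ga$ is the centralizer of $e_1\wedge e_2$.
Hence $\fg_\Om\cap\fg^\Ga=\{Y\in\fg_\Om:\tr(Y|_T)=0\}$ has dimension
$d$.

We still have to check that $\Ga$ acts freely and properly
discontinuously on $\Om$. Fix a Euclidean norm on $V/T$ and a
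functional $\beta\in V^*$ with $\beta(e_1)=1$ and $\beta(e_2)=0$. Each
$L\in\Om$ injects into $V/T$. It is not orthogonal to $e_2$, since it
is maximal isotropic and does not contain $e_2$. Let $y(L)$ be the
vector in $\{y\in L:\langle e_2,y\rangle=1\}$ whose image in $V/T$ is
shortest. This depends continuously on $L$. Since $\gamma$ fixes $e_2$
and acts trivially on $V/T$, we have $y(\gamma L)=\gamma y(L)$. So
$\gamma$ increases the continuous function $\beta\circ y$ by one,
which proves the claim.
\end{proof}

\subsection*{Remark \thesubsection}
On compact manifolds, the second largest value is $2n^2-n$ rather than
$2n^2-n+1$. Indeed, a compact example with $d=2n^2-n+1$ would be flat
by \cite{KT}, with $\fh=\fg^\Ga$. Since no proper subalgebra of $\fg$
has larger dimension, $\fh$ would be the centralizer of any
non--trivial element of $\Ga$. This is impossible, because conjugacy
classes in $SO(2n+1,\mathbb C)$ have even dimension. On the other
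hand, let $\sigma$ be the reflection along a negative vector $v$. A
$\sigma$--invariant isotropic subspace lies in $v^\perp$, which has
Witt index $n-1$. So $-\sigma\in G$ acts freely on $X$, and the
quotient has automorphism algebra $\fso(n+1,n-1)$.

\subsection{Non--flat distributions of rank $n$}\label{3.5}
Every number up to the bound $\mathfrak S$ from \eqref{KTbound} is
attained by a flat distribution. For large $n$, not all of them are
attained by non--flat ones.

\begin{thm*}
Let $(M,H)$ be a non--flat generic distribution of rank $n\geq17$ in
dimension $n(n+1)/2$. Let $d$ be the dimension of $\Aut(M,H)$ or of
the Lie algebra of all infinitesimal automorphisms. Then either
$\mathfrak S-10\leq d\leq\mathfrak S$ or $d\leq\mathfrak S-n+5$.
\end{thm*}
\begin{proof}
We use two facts from \cite{KT}. First, there is a point at which the
harmonic curvature has a value $\phi\neq0$, and at which the
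associated graded of the algebra of infinitesimal automorphisms lies
in the Tanaka prolongation of $\fg_-\oplus\mathfrak{ann}(\phi)$. Here
$\mathfrak{ann}(\phi)$ is the annihilator in $\fg_0$. Second, this
prolongation has no components of positive degree, since $\fp$ is
maximal.

The algebra $\fg_-\oplus\fg_0$ is the stabilizer of a maximal
isotropic subspace $W\cong\fg_{-1}$. By \cite[3.1]{CN}, $\phi$ lies in
the irreducible component $\mathbb W$ of highest weight in
$W^*\otimes\La^2W^*\otimes\La^2W$, on which we let $\fg_-$ act
trivially. Consider all pairs consisting of a $d$--dimensional
subalgebra $\fk\subset\fg_-\oplus\fg_0$ and a line in $\mathbb W$
annihilated by $\fk$. They form a non--empty compact set. By $(*)$,
one such pair is fixed by a Borel subalgebra
$\fb\subset\fg_-\oplus\fg_0$ of $\fg$. In a basis of $W$ adapted to
$\fb$, the fixed line is spanned by
$$
e_n^*\otimes(e_{n-1}^*\wedge e_n^*)\otimes(e_1\wedge e_2).
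$$
Its stabilizer $\fq'$ is parabolic with steps $2,n-4,1,1$, so
$\dim(\fq')=\mathfrak S+1$. The parabolic subalgebra $\fq=\fk+\fb$
lies in $\fq'$. It contains $\fk$ as an ideal with solvable quotient,
and $\fk\neq\fq$ since $\fb$ acts non--trivially on the line. In
particular, $d\leq\mathfrak S$.

If the flag of $\fq$ subdivides the step $n-4$, then \eqref{dimq}
gives $\dim(\fq)\leq\dim(\fq')-(n-5)$, so $d\leq\mathfrak S-n+5$.
Otherwise $\fk$ contains the corresponding $\fsl(n-4,\R)$ and the
subalgebra generated by $[\fsl(n-4,\R),\fq]$. That subalgebra is the
sum of $\fsl(n-4,\R)$ and the nilradical of the parabolic with steps
$2,n-4$. A complement to it in $\fq'$ is formed by $\fgl(2,\R)$, the
center of $\fgl(n-4,\R)$, and a Borel subalgebra of $\fso(3,2)$. Hence
$d\geq\mathfrak S+1-(4+1+6)=\mathfrak S-10$.
\end{proof}

We do not claim that the end points of this gap are attained.

\subsection{Rank two in dimension five}\label{3.6}
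Here $\fg$ is the split real form of type $G_2$, and $X$ is the space
of null lines in its seven--dimensional representation. The algebra
$\fg_0$ is $\fgl(\fg_{-1})$, with $\dim(\fg_{-1})=2$ and
$\fg_{-2}\cong\La^2\fg_{-1}$, see \cite[3.2]{CN}.

\begin{thm*}
For generic distributions of rank two on connected five--manifolds,
the values of $\dim(\Aut(M,H))$ are exactly $0,\dots,9$ and $14$.
\end{thm*}
\begin{proof}
By \cite[3.2]{CN}, the two largest values are $14$ and $9$. The
non--zero weights of the seven--dimensional representation are the
short roots $\mu$, and we denote weight vectors by $v_\mu$ and $v_0$.
The hyperplane $v_0^\perp$ has signature $(3,3)$. The set $\Om$ of
null lines not contained in it is diffeomorphic to a pseudo--sphere in
$v_0^\perp$ and hence connected. Since the remaining null lines span
$v_0^\perp$, the algebra $\fg_\Om$ is the stabilizer $\fsl(3,\R)$ of
$v_0$, of dimension $8$.

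For the other values we remove finitely many points from $X$, so that
$\fg_\Om$ is their common stabilizer. The stabilizer of $\R v_\mu$ is
the sum of the Cartan subalgebra and the root spaces of the roots
$\alpha$ with $(\alpha,\mu)\geq0$. If $\mu$ and $\mu'$ enclose an
angle of $60^\circ$, $120^\circ$ or $180^\circ$, the common stabilizer
of $\R v_\mu$ and $\R v_{\mu'}$ thus has dimension $7$, $5$ or $4$,
respectively. In the first case, adding $\R(v_\mu+v_{\mu'})$ gives
dimension $6$. In the last case we may assume that the stabilizer is
$\fg_0$. Adding the point $\exp(Y)P$ with $Y\in\fg_-$ then reduces it
to the annihilator of $Y$. A non--zero element of $\fg_{-2}$ gives
dimension $3$, a non--zero element of $\fg_{-1}$ gives $2$, both
together give $1$, and a basis of $\fg_{-1}$ gives $0$.
\end{proof}

\subsection{Rank four in dimension seven, elliptic type}\label{3.7}
Here $\fg=\fsp(2,1)$, and $X$ is the unit sphere in $\mathbb H^2$. We
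have $\fg_{\pm1}\cong\mathbb H$,
$\fg_{\pm2}\cong\operatorname{im}(\mathbb H)$ and
$\fg_0=\R\oplus\fso(4)$. Up to conjugation of an argument, the
brackets $\fg_{\pm2}\times\fg_{\mp1}\to\fg_{\pm1}$ are given by
quaternionic multiplication, see \cite[3.4]{CN}. The centralizer of
$\fg_{-2}$ in $\fg$ is $\fg_-\oplus\fs$, where $\fs\cong\fsp(1)$ is
one of the simple ideals of $\fso(4)$. The other one acts on
$\fg_{-2}$ as $\fso(3)$.

\begin{thm*}
For generic distributions of rank four and elliptic type on connected
seven--manifolds, the values of $\dim(\Aut(M,H))$ are exactly
$0,\dots,11$, $13$, $14$ and $21$.
\end{thm*}
\begin{proof}
By \cite[3.4]{CN}, the two largest values are $21$ and $14$, attained
by $X$ and by the complement of a point. By \cite{Frances}, for every
$(M,H)$ not isomorphic to one of these two, $\Aut(M,H)$ acts properly.
(It is closed in the homeomorphism group, and its Lie group topology
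is the compact--open one, see \cite{FM}.)

Suppose that $\dim(\Aut(M,H))=12$. Then the isotropy group of a point
$x$ is compact of dimension at least five. It acts faithfully on
$T_xM\cong\fg_{-1}\oplus\fg_{-2}$ by graded automorphisms, so its Lie
algebra embeds into $\fso(4)$. As $\fso(4)$ has no five--dimensional
subalgebra, it is all of $\fso(4)$. The tangent space to the orbit is
then an invariant subspace of dimension six. This is impossible, since
$\fg_{-1}$ and $\fg_{-2}$ are irreducible of dimensions four and
three.

The Cartan involution acts on $X$ as the antipodal map. The quotient
$\R P^7$ thus has automorphism algebra $\fsp(2)\oplus\fsp(1)$, of
dimension $13$. Removing the $\R P^3$ defined by
$\mathbb H\times\{0\}$ leaves three copies of $\fsp(1)$, and hence
dimension $9$. The complement of two points in $X$ has automorphism
algebra $\fg_0$, of dimension $7$.

Next we identify $N=\exp(\fg_-)$ with the complement of a point in
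$X$, and put $C=\exp(\fg_{-2})$. The quotient of $N$ by a non--trivial
cyclic subgroup of $C$ has automorphism algebra
$\fg_-\oplus\fs\oplus\fso(2)$, of dimension $11$. For a lattice
$\Ga\subset C$ we have $\fg^\Ga=\fg_-\oplus\fs$, so $\Ga\backslash N$
gives dimension $10$. Removing from $\Ga\backslash N$ a subtorus of
$\Ga\backslash C$ of dimension $j\in\{0,1,2,3\}$ leaves
$\fs\oplus\R^j$. If we also remove the image of a coset $\exp(Y)C$
with $0\neq Y\in\fg_{-1}$, then only $\R^j$ remains, since no
non--zero element of $\fs$ annihilates $Y$. This gives the dimensions
$0,\dots,6$.

Finally, let $\Om=N\setminus\exp(\mathbb C\oplus\fg_{-2})$, where
$\mathbb C\subset\mathbb H\cong\fg_{-1}$. This is connected. The
algebra $\fh=\fg_\Om$ contains the grading element and hence is
graded. Its negative part is $\mathbb C\oplus\fg_{-2}$, and $\fh_0$ is
the three--dimensional stabilizer of $\mathbb C$. For
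$0\neq Y\in\fg_1$ the space $[Y,\fg_{-2}]$ has dimension three and
cannot lie in $\mathbb C$, so $\fh_1=0$. Then $[\fh_2,\mathbb C]=0$
forces $\fh_2=0$, and $\dim(\fh)=8$.
\end{proof}

\subsection{Rank four in dimension seven, hyperbolic type}\label{3.8}
Here $\fg=\fsp(6,\R)$, and $X$ is the space of isotropic planes in the
symplectic vector space $\R^6$, see \cite[3.5]{CN}. In contrast to
elliptic type, there is only one gap.

\begin{thm*}
For generic distributions of rank four and hyperbolic type on
connected seven--manifolds, the values of $\dim(\Aut(M,H))$ are
exactly $0,\dots,16$ and $21$.
\end{thm*}
\begin{proof}
By \cite[3.5]{CN}, the two largest values are $21$ and $16$. All sets
removed below have dimension at most three, so their complements are
connected. Let $E$ be a Lagrangian subspace, an isotropic plane, or a
four--dimensional symplectic subspace. The isotropic planes contained
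in $E$ span $E$. Removing them from $X$, we get the stabilizer of $E$,
which has dimension $15$, $14$ or $13$, respectively.

For a line $\ell$, the isotropic planes containing $\ell$ form a copy
of $\R P^3$ which determines $\ell$, and two such sets share at most
one point. Removing finitely many of them therefore realizes the
common stabilizer of any finite set of lines. Suppose that the lines
span a subspace $E$ of dimension $j$. The stabilizer of $E$ maps onto
the algebra of all endomorphisms of $E$ which are skew for the
restricted form, with a kernel of dimension $\binom{7-j}2$. We take
the lines through the vectors of a basis of $E$. Adding the line
through the sum of two basis vectors forces the two eigenvalues to be
equal.

For isotropic $E$ this gives the dimensions $\binom{7-j}2+i$ with
$1\leq i\leq j$, that is $11,12$ for $j=2$ and $7,8,9$ for $j=3$. For
symplectic $E$ with a Darboux basis, the eigenvalues come in opposite
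pairs, and we get $\binom{7-j}2+i$ with $0\leq i\leq j/2$. This covers
$10$ and $0,\dots,5$. Finally, let $j=3$ with $E$ not isotropic, and
force all eigenvalues to be equal. Then they vanish, and we get
dimension $6$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CN} A.~\v Cap, K.~Neusser, \textit{On automorphism groups of
some types of generic distributions}, Differential Geom. Appl.
\textbf{27} (2009), 769--779; arXiv:0807.0974.

\bibitem{CS} A.~\v Cap, J.~Slov\'ak, \textit{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math.
Soc., 2009.

\bibitem{Coppersmith} D.~Coppersmith, \textit{Deformations of Lie
subgroups}, Trans. Amer. Math. Soc. \textbf{233} (1977), 355--366.

\bibitem{DS} B.~Doubrov, J.~Slov\'ak, \textit{Inclusions between
parabolic geometries}, Pure Appl. Math. Q. \textbf{6} (2010),
755--780.

\bibitem{Frances} C.~Frances, \textit{Sur le groupe d'automorphismes
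des g\'eom\'etries paraboliques de rang 1}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{40} (2007), 741--764; English version:
arXiv:math/0608537.

\bibitem{FM} C.~Frances, K.~Melnick, \textit{Topology of automorphism
groups of parabolic geometries}, Geom. Topol. \textbf{23} (2019),
135--169.

\bibitem{KT} B.~Kruglikov, D.~The, \textit{The gap phenomenon in
parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017),
153--215; arXiv:1303.1307.

\bibitem{Mann} L.~N.~Mann, \textit{Gaps in the dimensions of
transformation groups}, Illinois J. Math. \textbf{10} (1966),
532--546.

\bibitem{PR} S.~Page, R.~W.~Richardson, \textit{Stable subalgebras of
Lie algebras and associative algebras}, Trans. Amer. Math. Soc.
\textbf{127} (1967), 302--312.

\bibitem{Vinberg} E.~B.~Vinberg, \textit{The Morozov--Borel theorem
for real Lie groups}, Soviet Math. Dokl. \textbf{2} (1961),
1416--1419.

\end{thebibliography}

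\end{document}
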